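# The mismatch principle from one clipped process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genzel and Kutyniok bound the error of the generalized Lasso for arbitrary sub-Gaussian data. Their proof imports two uniform deviation theorems, both resting on generic chaining and the majorizing measure theorem. We prove their local, conic and global theorems at full strength, with explicit constants, from two short lemmas that are proved here. The main observation is that clipping the total empirical risk preserves the inequality satisfied by a minimizer and produces a single process with sub-Gaussian increments. No concentration or empirical-process theorem is assumed.

## 1. Statement

Write $|\cdot|$ for the Euclidean norm, $B$ for the closed unit ball of $\mathbb R^d$, and $g$ for a standard Gaussian vector. The mean width is $w(T)=\mathbb E\sup_{h\in T}\langle g,h\rangle$, with $w(\emptyset)=0$. As in [GK],
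$$\|V\|_{\psi_2}=\sup_{q\ge1}q^{-1/2}(\mathbb E|V|^q)^{1/q}.$$

Let $(s_i,y_i)_{i\le n}$ be independent copies of $(s,y)\in\mathbb R^d\times\mathbb R$. Here $y$ is sub-Gaussian, and $s$ is centered and isotropic with $\|\langle s,h\rangle\|_{\psi_2}\le\kappa|h|$ for all $h$. Taking $q=2$ shows that $\kappa^2\ge1/2$.

Let $A\in\mathbb R^{p\times d}$ and let $K\subset\mathbb R^p$ be convex. A *minimizer* is any solution $\hat\beta$ of
$$\min_{\beta\in K}\ \frac1n\sum_{i=1}^n(y_i-\langle As_i,\beta\rangle)^2 .$$
Fix any target $z^\natural\in A^{\mathsf T}K$ and put
$$\xi=y-\langle s,z^\natural\rangle,\qquad \sigma=\|\xi\|_{\psi_2},\qquad \rho=|\mathbb E[\xi s]|,$$
$$L=A^{\mathsf T}K-z^\natural,\qquad w_t=w(t^{-1}L\cap\mathbb S^{d-1}),\qquad w_\wedge=w(\operatorname{cone}(L)\cap\mathbb S^{d-1}).$$

**Theorem 1 (local version).** *Let $t,u>0$ satisfy*
$$n\ge2^{26}\kappa^4w_t^2\qquad\text{and}\qquad t>2^{12}\kappa\sigma\,\frac{w_t+u}{\sqrt n}+4\rho. \tag{1}$$
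*Then, with probability at least $1-e^{-u^2}-e^{-n}-\exp(-2^{-26}\kappa^{-4}n)$, every minimizer satisfies $|A^{\mathsf T}\hat\beta-z^\natural|<t$.*

**Corollary 2.** *Let $0<\delta\le1$. Each of the following holds, for all minimizers, with probability at least $1-3\exp(-2^{-26}\kappa^{-4}\delta^2n)$.*

*(a) Conic version. If $n\ge2^{26}\kappa^4\delta^{-2}w_\wedge^2$, then*
$$|A^{\mathsf T}\hat\beta-z^\natural|\le\kappa^{-1}\sigma\delta+4\rho .$$

*(b) Global version. If $K$ is bounded and $n\ge2^{26}\kappa^4\delta^{-4}w(A^{\mathsf T}K)^2$, then*
$$|A^{\mathsf T}\hat\beta-z^\natural|\le\max\{\delta,\ \kappa^{-1}\sigma\delta+4\rho\}\le2\max\{1,\kappa\sigma\}\,\delta+4\rho .$$

Theorem 1 gives the most general result of [GK], Theorem 6.3, with $C_1=2^{-26}$, $C_2=2^{26}$ and $C_3=2^{12}$. Corollary 2 gives their two main results, Theorems 2.8 and 2.5. No hypothesis is added, and nothing is lost in the dependence on $\kappa$ or in the probability. The constants are not optimized.

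## 2. Previous proofs and what is new

**Known proofs.** The theorem is due to Genzel and Kutyniok [GK] and extends the Gaussian single-index result of Plan and Vershynin [PV]. Following Mendelson [M1], they split the excess risk into a multiplier process and a quadratic process. They bound the first by Mendelson's multiplier theorem [M2] and the second by the matrix deviation inequality [LMPV]. The later extensions I know, [GKi] and [GS], keep this split. The dependence on $\kappa$ in the matrix deviation inequality was later sharpened in [JLPY]. That refinement is not part of the theorem of [GK] and is not pursued here.

The shortest route I can assemble from known tools has three parts.

1. Symmetrize the multiplier process and condition on the multipliers.
2. Prove the matrix deviation inequality through its increment estimate, as in [V]. The small-ball method [M1] can replace this step, but its usual Paley–Zygmund form gives worse powers of $\kappa$.
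3. Apply Talagrand's sub-Gaussian comparison theorem to both processes. This theorem is usually obtained by combining generic chaining with the majorizing measure theorem [T], of which there are now shorter proofs [vH, L, Z].

**What is new.**

- *One process replaces two.* We never split the risk. We clip it at a fixed level, and a scalar computation shows that the result has sub-Gaussian increments (Lemma 3). Clipping is monotone, so we never need to show that it is uniformly inactive. This replaces parts 1 and 2.
- *The supremum bound is proved directly, together with its tail* (Lemma 4). The proof uses a telescoping sum and a change of density. It needs no nets, partitions, majorizing measures, Sudakov minoration, Gaussian concentration or minimax duality. This replaces part 3.

Thus the argument has fewer steps even if the comparison theorem is granted for free, and it remains short when that theorem is proved as well.

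**Borrowed ideas.** Localization by convexity is classical and is used in [M1, GK]. Treating small and large deviations of an increment separately follows Schechtman [S] and [LMPV]. Lemma 4 is a form of Talagrand's comparison theorem, so I claim only the streamlined proof. Its first step is a dyadic version of the identity between mean width and integrated least-squares error, which I recall from Zadik [Z]. Its second step is an elementary form of information-theoretic chaining [AB, AAV, ZTL, L].

References and novelty claims rest on my memory, without a literature search. No reference is used in the proofs.

## 3. The clipped risk

We use one fact about the $\psi_2$-norm. If $\|V\|_{\psi_2}\le1/4$, then $j!\ge(j/e)^j$ gives
$$\mathbb Ee^{V^2}\le1+\sum_{j\ge1}\frac{(j/8)^j}{j!}\le\sum_{j\ge0}(e/8)^j\le2. \tag{2}$$

Fix $t>0$, and set $m=4(\sigma+\kappa t)$ and $\theta=4\kappa t/m$. A subscript $i$ denotes evaluation at the $i$-th sample. For $h\in\mathbb R^d$ define
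$$V_h=\frac{\xi-t\langle s,h\rangle}{m},\qquad S_h=\sum_{i=1}^nV_{h,i}^2,\qquad \bar S_h=\mathbb ES_h .$$
Up to a constant factor, $S_h$ is the empirical risk at $z^\natural+th$. The only process we need is
$$Z_h=\frac{\bar S_h-\min\{S_h,4n\}}{4\theta\sqrt n}.$$
It has continuous paths.

**Lemma 3.** *With $\alpha=1+e^{-n}$,*
$$\mathbb E\,e^{\lambda(Z_a-Z_b)}\le\alpha\, e^{\lambda^2|a-b|^2}\qquad\text{for all }a,b\in B,\ \lambda>0. \tag{3}$$

*Proof.* Assume $a\ne b$ and put
$$U=\frac{\langle s,a-b\rangle}{4\kappa|a-b|},\qquad V=\frac{V_a+V_b}2,\qquad W=UV.$$
The bound (2) applies to $U$, $V$ and $V_a$. Since $e^{|W|}\le\frac12(e^{U^2}+e^{V^2})$, we have $\mathbb Ee^{|W|}\le2$, and hence $\mathbb E|W|\le1$.

From $V_b-V_a=\theta|a-b|U$ we get $S_b-S_a=2\theta|a-b|\sum_iW_i$. Therefore
$$Z_a-Z_b=\frac{|a-b|}{2\sqrt n}\,D,\qquad\text{where}\quad D=\frac{\min\{S_b,4n\}-\min\{S_a,4n\}}{2\theta|a-b|}-n\,\mathbb EW .$$
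It suffices to prove that $\mathbb Ee^{\mu D}\le\alpha e^{4n\mu^2}$ for all $\mu>0$.

*Case $\mu\le1$.* The exponential series gives
$$\mathbb Ee^{\mu W}\le1+\mu\,\mathbb EW+\mu^2\,\mathbb E(e^{|W|}-1)\le e^{\mu\mathbb EW+\mu^2}.$$
If $S_a\le4n$, then $D\le\sum_i(W_i-\mathbb EW)$. If $S_a>4n$, then the fraction in $D$ is nonpositive, so $D\le n$. By Markov's inequality and (2), $\mathbb P(S_a>4n)\le2^ne^{-4n}$. Hence
$$\mathbb Ee^{\mu D}\le e^{n\mu^2}+e^n2^ne^{-4n}\le\alpha e^{n\mu^2}.$$

*Case $\mu\ge1$.* The function $x\mapsto\min\{x^2,4n\}$ is $4\sqrt n$-Lipschitz. The triangle inequality in $\mathbb R^n$ gives $|\sqrt{S_b}-\sqrt{S_a}|\le\theta|a-b|(\sum_iU_i^2)^{1/2}$. Thus
$$\mu D\le2\mu\sqrt n\Big(\sum_iU_i^2\Big)^{1/2}+\mu n\le\sum_iU_i^2+2n\mu^2 .$$
By (2), $\mathbb Ee^{\mu D}\le2^ne^{2n\mu^2}\le e^{3n\mu^2}$. ∎

## 4. From increments to the mean width

**Lemma 4.** *Let $(Z_h)_{h\in B}$ be any process with continuous paths that satisfies (3) for some $\alpha\ge1$. For every nonempty $T\subset B$ and every $v>0$,*
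$$\mathbb P\Big\{\sup_{h\in T}(Z_h-Z_0)>32\,w(T)+9v\Big\}\le\alpha e^{-v^2}.$$

The idea is to approximate the maximizer by adding Gaussian noise and rounding back to $T$, halving the noise at each step. The mean width controls the rounding errors. The same errors control how strongly the approximations depend on $Z$.

*Proof.* By exhausting a countable dense subset of $T$, we may assume that $T$ is finite. Let $H$ maximize $Z_h$ over $T$, and let $\pi(x)$ be a point of $T$ nearest to $x$. Break ties by a fixed ordering of $T$.

Let $g_1,g_2,\dots$ be independent standard Gaussian vectors, independent of $Z$. Put $r_k=2^kv$ for $k\ge0$, and
$$H_0=0,\qquad Y_k=H+g_k/r_k,\qquad H_k=\pi(Y_k)\quad(k\ge1).$$

Suppose, for a contradiction, that the event
$$\Omega=\{Z_H-Z_0>32w(T)+9v\}$$
has probability greater than $\alpha e^{-v^2}$. Write $\mathbb E'$ for expectation conditional on $\Omega$. Under this conditioning the $g_k$ are still independent standard Gaussian vectors, independent of $Z$. Set $\varepsilon_k=\mathbb E'|H_k-H|^2$.

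**Step 1: the rounding errors.** For fixed $h\in T$ and $r>0$, let
$$\Phi_h(r)=\mathbb E\max_{a\in T}\Big\{\langle g,a-h\rangle-\frac r2|a-h|^2\Big\}.$$
Choosing $a=h$ shows that $\Phi_h(r)\ge0$. Dropping the quadratic term shows that $\Phi_h(r)\le w(T)$. Completing the square shows that the maximum is attained at $a=\pi(h+g/r)$. Using this same point as a candidate in $\Phi_h(r/2)$ gives
$$\frac r4\,\mathbb E|\pi(h+g/r)-h|^2\le\Phi_h(r/2)-\Phi_h(r).$$
Sum over $r=r_1,r_2,\dots$. The right side telescopes to at most $w(T)$. Now average over the conditional law of $h=H$ and use $\varepsilon_0\le1$ to get
$$\Sigma:=\sum_{k\ge0}r_k\varepsilon_k\le v+4w(T). \tag{4}$$

**Step 2: one increment.** Fix $k\ge1$, and let $\gamma_j$ be the density of $g/r_j$. For $\zeta=(\zeta_1,\dots,\zeta_k)\in(\mathbb R^d)^k$, write $h_0=0$ and $h_j=\pi(\zeta_j)$, and define
$$f(\zeta)=\prod_{j=1}^k\gamma_j(\zeta_j-H),\qquad q(\zeta)=\prod_{j=1}^k\gamma_j(\zeta_j-h_{j-1}),$$
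$$F(\zeta)=r_k(Z_{h_k}-Z_{h_{k-1}})-r_k^2|h_k-h_{k-1}|^2 .$$

The function $f$ is the conditional density of $Y=(Y_1,\dots,Y_k)$ given $Z$. The function $q$ is a *nonrandom* probability density, as one sees by integrating out $\zeta_k,\dots,\zeta_1$ in that order. For each fixed $\zeta$, (3) says that $\mathbb Ee^{F(\zeta)}\le\alpha$. By Tonelli's theorem,
$$\mathbb E\Big[e^{F(Y)}\frac{q(Y)}{f(Y)}\Big]=\int\mathbb E\big[e^{F(\zeta)}\big]\,q(\zeta)\,d\zeta\le\alpha .$$
The $\mathbb E'$-expectation of the same variable is therefore at most $\alpha/\mathbb P(\Omega)<e^{v^2}$. Jensen's inequality gives
$$\mathbb E'F(Y)\le v^2+\mathbb E'\log\frac{f(Y)}{q(Y)}.$$

By the formula for the Gaussian density,
$$\log\frac{f(Y)}{q(Y)}=\sum_{j=1}^k\Big(\frac{r_j^2}2|H-H_{j-1}|^2+r_j\langle g_j,H-H_{j-1}\rangle\Big).$$
Each inner product has $\mathbb E'$-mean zero, because $g_j$ is independent of $(H,H_{j-1})$. Also $\mathbb E'|H_k-H_{k-1}|^2\le2(\varepsilon_k+\varepsilon_{k-1})$. Dividing by $r_k$, we obtain
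$$\mathbb E'(Z_{H_k}-Z_{H_{k-1}})\le\frac{v^2}{r_k}+2r_k(\varepsilon_k+\varepsilon_{k-1})+\frac1{2r_k}\sum_{j=1}^kr_j^2\varepsilon_{j-1}. \tag{5}$$

**Step 3: summation.** Sum (5) over $1\le k\le N$. Since $r_k=2r_{k-1}$ and $\sum_{k\ge j}r_k^{-1}=2/r_j$, the three terms contribute at most $v$, $6\Sigma$ and $2\Sigma$ respectively. By (4),
$$\mathbb E'(Z_{H_N}-Z_0)\le v+8\Sigma\le32w(T)+9v .$$

By (4) again, $\varepsilon_N\to0$. As $T$ is finite, $\mathbb P(H_N\ne H\mid\Omega)\to0$. Moreover, $\max_{h\in T}|Z_h-Z_0|$ is integrable by (3). Letting $N\to\infty$ therefore gives
$$\mathbb E'(Z_H-Z_0)\le32w(T)+9v,$$
which contradicts the definition of $\Omega$. ∎

## 5. Proof of Theorem 1

Let $T=t^{-1}L\cap\mathbb S^{d-1}$, so that $w(T)=w_t$. The set $L$ is convex and contains $0$. If $T$ is empty, every point of $L$ therefore has norm less than $t$, and we are done.

Otherwise, put $v=\min\{u,\,2^{-13}\kappa^{-2}\sqrt n\}$. The first condition in (1) gives $\kappa^2(w_t+v)/\sqrt n\le2^{-12}$. The second then gives
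$$2^{11}\kappa(\sigma+\kappa t)\frac{w_t+v}{\sqrt n}\le2^{11}\kappa\sigma\frac{w_t+u}{\sqrt n}+\frac t2<t-2\rho. \tag{6}$$
By isotropy, every unit vector $h$ satisfies
$$\bar S_h-\bar S_0=\frac n{m^2}\big(t^2-2t\langle\mathbb E[\xi s],h\rangle\big)\ge\frac{nt(t-2\rho)}{m^2}. \tag{7}$$

Suppose some minimizer has $|A^{\mathsf T}\hat\beta-z^\natural|\ge t$, and put $\hat h=(A^{\mathsf T}\hat\beta-z^\natural)/t$. Since $z^\natural\in A^{\mathsf T}K$, minimality gives $S_{\hat h}\le S_0$. The point $h=\hat h/|\hat h|$ lies on the segment from $0$ to $\hat h$. By convexity of $L$ and of $S$, we have $h\in T$ and $S_h\le S_0$.

Clipping preserves this inequality: $\min\{S_h,4n\}\le\min\{S_0,4n\}$. Hence, by (7) and (6),
$$Z_h-Z_0\ \ge\ \frac{\bar S_h-\bar S_0}{4\theta\sqrt n}\ \ge\ \frac{\sqrt n\,(t-2\rho)}{64\kappa(\sigma+\kappa t)}\ >\ 32(w_t+v).$$
By Lemmas 3 and 4, the probability that some $h\in T$ satisfies $Z_h-Z_0>32(w_t+v)$ is at most
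$$(1+e^{-n})e^{-v^2}\le e^{-u^2}+e^{-n}+\exp(-2^{-26}\kappa^{-4}n).\qquad∎$$

## 6. Proof of Corollary 2

Take $u=2^{-13}\kappa^{-2}\delta\sqrt n$.

- In case (a), $w_t\le w_\wedge\le u$ for every $t>0$. Set $t_*=\kappa^{-1}\sigma\delta+4\rho$.
- In case (b), $w_t\le w(L)/t=w(A^{\mathsf T}K)/t\le u$ for every $t\ge\delta$. Set $t_*=\max\{\delta,\ \kappa^{-1}\sigma\delta+4\rho\}$.

The bound $w_t\le u$ implies the first condition in (1). It also gives $2^{12}\kappa\sigma(w_t+u)/\sqrt n\le\kappa^{-1}\sigma\delta$. So in both cases Theorem 1 applies to every $t>t_*$. Its exceptional event has probability at most $3e^{-u^2}$, because $u^2\le2^{-26}\kappa^{-4}n\le n$.

Let $E_j$ be the exceptional event for $t=t_*+1/j$. By Fatou's lemma, $\mathbb P(\liminf_jE_j)\le3e^{-u^2}$. Outside $\liminf_jE_j$, every minimizer has error at most $t_*$. This includes the exact recovery case $t_*=0$. The last inequality in (b) follows from $\kappa^{-1}\le2\kappa$. ∎

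## References

These are cited for credit only.

- [AAV] A. Asadi, E. Abbe, S. Verdú, *Chaining mutual information and tightening generalization bounds*, NeurIPS, 2018.
- [AB] J.-Y. Audibert, O. Bousquet, *Combining PAC-Bayesian and generic chaining bounds*, J. Mach. Learn. Res., 2007.
- [GK] M. Genzel, G. Kutyniok, *The mismatch principle: the generalized Lasso under large model uncertainties*, arXiv, 2018.
- [GKi] M. Genzel, C. Kipp, *Generic error bounds for the generalized Lasso with sub-exponential data*, Sampl. Theory Signal Process. Data Anal., 2022.
- [GS] M. Genzel, A. Stollenwerk, *A unified approach to uniform signal recovery from nonlinear observations*, Found. Comput. Math., 2023.
- [JLPY] H. Jeong, X. Li, Y. Plan, Ö. Yılmaz, *Sub-Gaussian matrices on sets: optimal tail dependence and applications*, Comm. Pure Appl. Math., 2022.
- [L] J. Liu, *Simple and sharp generalization bounds via lifting*, preprint, 2025.
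- [LMPV] C. Liaw, A. Mehrabian, Y. Plan, R. Vershynin, *A simple tool for bounding the deviation of random matrices on geometric sets*, Geometric Aspects of Functional Analysis, 2017.
- [M1] S. Mendelson, *Learning without concentration*, J. ACM, 2015.
- [M2] S. Mendelson, *Upper bounds on product and multiplier empirical processes*, Stochastic Process. Appl., 2016.
- [PV] Y. Plan, R. Vershynin, *The generalized Lasso with non-linear observations*, IEEE Trans. Inform. Theory, 2016.
- [S] G. Schechtman, *Two observations regarding embedding subsets of Euclidean spaces in normed spaces*, Adv. Math., 2006.
- [T] M. Talagrand, *Regularity of Gaussian processes*, Acta Math., 1987.
- [V] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
- [vH] R. van Handel, *Chaining, interpolation and convexity II: the contraction principle*, Ann. Probab., 2018.
- [Z] I. Zadik, *A Bayesian proof and interpretation of Talagrand's majorizing measure theorem*, preprint, 2026.
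- [ZTL] R. Zhou, C. Tian, T. Liu, *Stochastic chaining and strengthened information-theoretic generalization bounds*, ISIT, 2022.
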